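\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{Perfect integration contours for lattice path integrals on Euclidean spaces and compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
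We study whether the sign problem of a lattice path integral in at least two variables can be removed exactly by deforming the integration contour. For every coercive polynomial action with nonzero partition function we construct a smooth exact complex normalizing flow. This proves, in two or more variables, a conjecture of Lawrence and Yamauchi. For every holomorphic weight with nonzero integral on a compact connected Lie group of dimension at least two we construct a Lipschitz contour whose average phase is one. The weight may have zeros, so fermion determinants are allowed. The proofs rest on complex translations of Laplace eigenfunctions, convex integration for families of holomorphic graphs, and the Oka principle.
\end{abstract}

\tableofcontents

\section{Introduction}

A lattice regularization turns a Feynman path integral into a ratio of finite dimensional integrals,
\begin{equation}\label{expectation}
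\langle O\rangle=\frac1Z\int_M O\,\rho\,\dd x\,,\qquad Z=\int_M\rho\,\dd x\,.
\end{equation}
The configuration space $M$ is $\R^n$ for scalar fields and a compact Lie group for gauge fields. The weight $\rho$ is the exponential $e^{-S}$ of the action, possibly multiplied by a fermion determinant. When $\rho\ge0$, formula \eqref{expectation} is an expectation and can be sampled. In real time, at finite density or at complex coupling the weight oscillates. One then samples $|\rho|$, at a cost governed by the ratio $|Z|/\int_M|\rho|\,\dd x$, which is typically exponentially small in the lattice volume. This is the \emph{sign problem}.

Usually $\rho$ and $O$ extend holomorphically to a complexification $M_\C$. By Cauchy's theorem, $M$ may then be replaced by a deformed contour $F\colon M\to M_\C$. The deformation leaves \eqref{expectation} unchanged, but it changes the \emph{average phase}
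\begin{equation}\label{phase}
\sigma(F):=\Big(\int_M|F^*\Omega|\Big)^{-1}\le1\,,\qquad \Omega:=Z^{-1}\rho\,\dd z\,.
\end{equation}
This observation underlies the use of Lefschetz thimbles \cite{CDS}, of numerically optimized contours \cite{ABLL,MKO} and of complex flows \cite{LY1,IKP}; see \cite{ABBW,AS} for reviews. A contour with $\sigma(F)=1$ is called \emph{perfect}. On such a contour the oscillatory integral is an integral against a probability measure.

The basic existence question for these methods is whether perfect contours are available. Lawrence and Yamauchi \cite{LY1} conjectured that they are for polynomial actions, among them the real-time action of lattice $\phi^4$ theory. They also asked for an exact \emph{complex normalizing flow}, that is, a contour along which $\Omega$ becomes the Gaussian measure. Their argument is conditional, and they note that existence was not established in any nontrivial case. Their examples suggested that perfect contours generally fail to exist for fermionic weights. In a later paper \cite{LY2} they state that two-dimensional $U(1)$ gauge theory has, for many complex couplings, an exponential sign problem which no contour deformation removes. This statement is also reported in \cite{AS}.

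A weaker existence property is well understood. Weingarten \cite{Wei} and Salcedo \cite{Sal1,Sal2} proved that very general complex weights, on $\R^n$ and on compact Lie groups, have \emph{positive representations}. These are probability measures on $M_\C$ which reproduce \eqref{expectation}. Such a measure need not be obtained by restricting $\Omega$ to a contour. Indeed, on the circle positive representations exist for weights which have no perfect contour. In differential geometry, smooth contours on which $\Omega$ is strictly positive are known as special totally real submanifolds, \emph{cf.} \cite{LP}.

We show that the obstructions found in one variable disappear as soon as a second variable is present. In short form, we prove the following.

\medskip
\noindent\textbf{Theorem}: \textit{Let $n\ge2$ and $Z\neq0$.}
\begin{itemize}
\item[(A)] \textit{Let $S$ be a polynomial on $\C^n$ whose homogeneous part of top degree has positive real part on $\R^n\setminus\{0\}$. Then the inclusion of $\R^n$ can be deformed, keeping $\Re S\to+\infty$ at infinity, to a smooth proper immersion $F\colon\R^n\to\C^n$ with}
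\[
e^{-S(F(x))}\det DF(x)=Z\,(2\pi)^{-n/2}e^{-|x|^2/2}\,.
\]
\textit{For every polynomial $O$, the Gaussian expectation of $O\circ F$ equals $\langle O\rangle$.}
\item[(B)] \textit{Let $G$ be a compact connected Lie group of dimension $n$ and let $\rho$ be holomorphic on $G_\C$. Then the inclusion of $G$ is homotopic to a Lipschitz map $F\colon G\to G_\C$ with $\sigma(F)=1$.}
\end{itemize}

The precise statements are Theorems \ref{thm-flow} and \ref{thm-group}. Part (A) proves the conjecture of \cite{LY1} for $n\ge2$. Part (B) applies to lattice QCD at finite density and to Wilson actions at any complex coupling. It also shows that the no-go statement of \cite{LY2} cannot hold for unrestricted contours, see Remark \ref{rem-nogo}. Both parts are existence results. We do not claim that $F$ is injective, and we give no bound on the cost of computing it.

Our contours are swept out by holomorphic graphs, each of which carries a weight in one variable less. By letting the graphs oscillate rapidly, we can replace that weight by the terms of a convex decomposition, and each term then receives its own contour. The oscillation is the one used in Gromov's convex integration \cite{Gro}. Damping Fourier modes by imaginary translations is the mechanism behind the positive representations in \cite{Sal2,SW}. We also use Moser's deformation argument \cite{Mos}, a triangular scheme like Knothe's \cite{Kno}, and a cubical version of L\'arusson's entire simplices \cite{Lar}.

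Section \ref{sec-tools} collects the complex analytic tools. In Section \ref{sec-graphs} we state the conjecture, work out a model case and introduce families of graphs. Section \ref{sec-poly} treats polynomial actions and Section \ref{sec-group} treats compact groups. These two sections are independent of each other. Two routine proofs are postponed to Appendix \ref{app}.

\section{Some tools from complex analysis}\label{sec-tools}

We write $\Hol(X)$ for the holomorphic functions on a complex manifold $X$, with the topology of uniform convergence on compact sets. We set $\T:=\R/\Z$ and $\T_\C:=\C/\Z$. A dot denotes the derivative in the real parameter $\theta$.

Pull-backs by Lipschitz maps are defined almost everywhere. A Lipschitz map on a closed manifold is a uniform limit of smooth maps whose differentials are bounded and converge almost everywhere. Hence the integral of the pull-back of a closed form depends only on the homotopy class of the map.

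All our exactness statements come from a uniform version of Rouch\'e's theorem.

\begin{lemma}\label{lem-rouche}
Let $I$ be a compact metric space and $D\subset\C$ a closed disc centred at $0$. Let $a\colon I\times D\to\C$ be continuous and holomorphic in the second variable, with $a(\theta,0)=0$ and $\partial_ca(\theta,0)\ne0$. Then there are $r,\delta_0,C>0$ with the following property. If $\theta\in I$ and $\tilde a$ is holomorphic with
\[
\delta:=\sup_D|\tilde a-a(\theta,\cdot)|<\delta_0\,,
\]
then $\tilde a$ has exactly one zero $c$ with $|c|<r$, and $|c|\le C\delta$. If $\tilde a$ depends continuously, smoothly or holomorphically on parameters, so does $c$.
\end{lemma}
\begin{proof} This is proved in Appendix \ref{app}. \end{proof}

For $n\ge2$ consider the {\bf complex sphere} $\Sigma:=\{y\in\C^n: y\cdot y=1\}$, where the product is bilinear. It contains $S^{n-1}$ and carries the $SO(n,\C)$-invariant holomorphic volume form
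\[
\omega:=|S^{n-1}|^{-1}\sum_{j=1}^n(-1)^{j-1}y_j\,\dd y_1\wedge\dots\wedge\widehat{\dd y_j}\wedge\dots\wedge\dd y_n\,.
\]
The {\bf mean} of a function $k$ is $\int_{S^{n-1}}k\,\omega$. The sets $U_s:=\{y\in\Sigma:|\Im y|<s\}$, $s>0$, form a basis of connected $SO(n)$-invariant neighbourhoods of $S^{n-1}$.

\begin{proposition}\label{prop-harm}
\begin{itemize}
\item[(1)] A function holomorphic near $\overline{U_s}$ in $\Sigma$ is a uniform limit of polynomials on $\overline{U_s}$.
\item[(2)] On $\Sigma$, a polynomial of mean zero is a linear combination of functions $f(y)=(\alpha\cdot y)^\ell$ with $\ell\ge1$, $\alpha\in\C^n\setminus\{0\}$ and $\alpha\cdot\alpha=0$.
\item[(3)] For each such $f$ there is $\xi\in\mathfrak{so}(n,\C)$ with $f(e^{t\xi}y)=e^{-\ell t}f(y)$ for all $t\in\R$.
\end{itemize}
\end{proposition}
\begin{proof}
The set $\overline{U_s}$ is the intersection of the Stein manifold $\Sigma$ with the ball $|y|^2\le1+2s^2$, so (1) is the Oka--Weil theorem \cite[Ch.~2]{For}. Statement (2) is the classical description of spherical harmonics \cite[Introduction, \S3]{Hel}. For (3), note that $\Re\alpha$ and $\Im\alpha$ are orthogonal and have equal length. The generator of rotations of their plane has $\alpha$ as an eigenvector with eigenvalue $\pm i$. A suitable imaginary multiple $\xi$ of it satisfies $\xi^T\alpha=-\alpha$.
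\end{proof}

Weights close to a constant are handled by Moser's argument.

\begin{proposition}\label{prop-moser}
For every $U=U_s$ there is $\varepsilon>0$ with the following property. To each $k\in\Hol(U)$ of mean one with $\sup_U|k-1|<\varepsilon$ one can assign a smooth map $\psi_k\colon S^{n-1}\to U$ with $\psi_k^*(k\omega)=\omega$. The map $\psi_1$ is the inclusion. If $k_\theta(y)$ is smooth in $(\theta,y)$, then so is $\psi_{k_\theta}(y)$.
\end{proposition}
\begin{proof} This is proved in Appendix \ref{app}. \end{proof}

For nonabelian groups we need the Oka principle with interpolation, in the following form.

\begin{proposition}\label{prop-oka}
Let $Y$ be a homogeneous space of a connected complex Lie group and let $H\subset\C^j$ be a closed complex analytic subset. A continuous map $\C^j\to Y$ whose restriction to $H$ is holomorphic is homotopic, relative to $H$, to a holomorphic map.
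\end{proposition}
\begin{proof} This is \cite[Thm.~5.4.4 and Prop.~5.6.1]{For}. \end{proof}

\section{Contour deformations and families of graphs}\label{sec-graphs}

\subsection{Perfect contours and complex normalizing flows}

Let $G$ be a compact connected Lie group of dimension $n$. Its Haar form extends to a holomorphic $n$-form $\dd g$ on $G_\C$. Given $\rho\in\Hol(G_\C)$ with $Z:=\int_G\rho\,\dd g\ne0$, we put $\Omega:=Z^{-1}\rho\,\dd g$.

\begin{definition}
A {\bf contour} for $G$ is a Lipschitz map $F\colon G\to G_\C$ homotopic to the inclusion. It is {\bf perfect} if $F^*\Omega\ge0$ almost everywhere.
\end{definition}

Holomorphic $n$-forms are closed. Therefore every contour satisfies
\[
\int_G(O\circ F)\,F^*\Omega=\langle O\rangle\qquad\text{for all }O\in\Hol(G_\C)\,.
\]
In particular $F^*\Omega$ has integral one, and $F$ is perfect if and only if $\sigma(F)=1$.

On $\R^n$ the behaviour at infinity must be prescribed as well. We call a polynomial $S$ of degree $m\ge2$ {\bf coercive} if its homogeneous part $S_m$ of degree $m$ has positive real part on $S^{n-1}$. We put $Z:=\int_{\R^n}e^{-S}\dd x$ and $\gamma(x):=(2\pi)^{-n/2}e^{-|x|^2/2}$.

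\begin{definition}\label{def-flow}
Let $S$ be coercive with $Z\ne0$. An {\bf exact complex normalizing flow} for $S$ is a smooth map $F\colon\R^n\to\C^n$ such that:
\begin{itemize}
\item[(a)] $e^{-S(F(x))}\det DF(x)=Z\gamma(x)$ for all $x\in\R^n$;
\item[(b)] $\Re S((1-t)x+tF(x))\to+\infty$ as $|x|\to\infty$, uniformly in $t\in[0,1]$;
\item[(c)] $\int_{\R^n}O(F(x))\gamma(x)\,\dd x$ converges absolutely to $\langle O\rangle$ for every polynomial $O$.
\end{itemize}
\end{definition}

By (a) and (b) such a map is a proper immersion, and it parametrizes a perfect contour. The conjecture in \cite[Secs.~IV~C--E]{LY1} is worded informally. We give it the following precise form.

\medskip
\noindent{\bf Conjecture}. \textit{A coercive polynomial action with $Z\neq0$ admits an exact complex normalizing flow.}
\medskip

We shall prove it for all $n\ge2$, and we make no assertion about $n=1$.

\begin{remark}\label{rem-SK}
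The quartic part of the Schwinger--Keldysh action in \cite[Eqs.~(3)--(4)]{LY1} has the form $\sum_ja_j\phi_j^4$, with $a_j\ne0$ and $\Re a_j\ge0$. As usual, the oscillatory integral is defined by rotating each $\phi_j$ through the angle $-\vartheta\arg a_j$, with $0<\vartheta\le1/4$. The rotated action is coercive.
\end{remark}

\subsection{A model computation}\label{sec-model}

The following example shows how a second variable helps. Let $\rho\in\Hol(\T_\C)$ have no zeros and satisfy $\int_\T\rho\,\dd z=1$. On $\T_\C^2$ consider $\Omega=\rho(z)\,\dd w\wedge\dd z$.

Split the Fourier series as $\rho=1+\rho_++\rho_-$, according to the sign of the frequency. Then $\rho_\pm$ has a periodic primitive $P_\pm$ which tends to zero as $\Im z\to\pm\infty$. Choose smooth functions $\chi_\pm$ on $\T$ with integral one and disjoint supports, and set
\[
W_\theta(z):=\theta+\sum_\pm\frac{\rho_\pm(z)}{\rho(z)}\int_0^\theta(\chi_\pm(s)-1)\,\dd s\,.
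\]
Then $W_{\theta+1}=W_\theta+1$ and $\rho\,\dot W_\theta=1+\chi_+(\theta)\rho_++\chi_-(\theta)\rho_-$.

Let $h\colon\T\to\R$ be smooth and equal to $\pm H$ on $\supp\chi_\pm$. For large $H$, the equation
\[
z+\chi_+(\theta)P_+(z)+\chi_-(\theta)P_-(z)=x+ih(\theta)
\]
has a unique solution $z=z(\theta,x)$ close to $x+ih(\theta)$, and this solution is smooth. The contour $F(\theta,x):=\big(W_\theta(z(\theta,x)),z(\theta,x)\big)$ satisfies
\[
F^*\Omega=\big(1+\chi_+\rho_++\chi_-\rho_-\big)\,\partial_xz\;\dd\theta\wedge\dd x=\dd\theta\wedge\dd x\,.
\]
It is therefore perfect, whatever the best average phase of $\rho(z)\,\dd z$ in one variable may be.

\subsection{Graphs enclosing a prescribed complex volume}\label{sec-volume}

Let $X$ be a complex manifold of dimension $n-1\ge1$ with a holomorphic volume form $\omega$. Let $K\subset X$ be a compact submanifold of real dimension $n-1$, possibly with corners, on which $\omega$ is a positive form of total mass one. Let $\rho,R\in\Hol(\C\times X)$ satisfy $\partial_wR=\rho$. The complex volume below the graph of $W\in C(K)$ is
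\begin{equation}\label{action}
A(W):=\int_KR(W(y),y)\,\omega\,,\qquad\text{and}\qquad A'(W)V=\int_K\rho(W(y),y)\,V(y)\,\omega\,.
\end{equation}
The functional $A$ is holomorphic on $C(K)$. Both $A$ and $A'$ are Lipschitz on bounded sets.

If $W_\theta$ is a smooth family of holomorphic functions on an open set containing $K$, its {\bf slices} are
\[
k_\theta(y):=\rho(W_\theta(y),y)\,\dot W_\theta(y)\,.
\]
Their integrals are $\int_Kk_\theta\,\omega=\frac{\dd}{\dd\theta}A(W_\theta)$. Since $W_\theta$ is holomorphic and $\omega$ has top holomorphic degree, $\dd_yW_\theta\wedge\omega=0$. Hence
\begin{equation}\label{slicing}
\Gamma^*(\rho\,\dd w\wedge\omega)=\dd\theta\wedge k_\theta\,\omega\,,\qquad\text{where }\Gamma(\theta,y):=(W_\theta(y),y)\,.
\end{equation}
We shall first arrange that $A(W_\theta)=\theta$, and then find a perfect contour for each slice.

\begin{remark}\label{rem-corr}
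Let $I$ be a compact interval and $W\colon I\to C(K)$ a continuous path with $A(W_\theta)=\theta$. We call a continuous path $\beta\colon I\to C(K)$ {\bf transversal} if $A'(W_\theta)\beta_\theta\ne0$ for all $\theta$. Suppose that no $A'(W_\theta)$ vanishes identically on a given complex subspace $\mathcal P\subset C(K)$. Then there is a transversal path $\beta_\theta=\sum_j\varphi_j(\theta)p_j$ with $p_j\in\mathcal P$. Indeed, one chooses $p_j$ with $\Re A'(W_\theta)p_j>0$ locally in $\theta$, and takes a smooth or a piecewise linear finite partition of unity $\varphi_j$.

Let $P$ be another path with $\sup_\theta\|P_\theta-W_\theta\|_{C(K)}\le\delta$. For small $\delta$, Lemma \ref{lem-rouche} gives a unique small function $c(\theta)=O(\delta)$ with
\[
A(P_\theta+c(\theta)\beta_\theta)=\theta\,.
\]
We call $P+c\beta$ the {\bf correction} of $P$ along $\beta$. The function $c$ is as regular as $P$ and $\beta$, and it vanishes wherever $A(P_\theta)=\theta$.
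\end{remark}

The next lemma is the first place where the assumption $n\ge2$ is essential.

\begin{lemma}\label{lem-action}
Let $I$ be a compact interval and $L\colon I\to C(K)$ a continuous path with $A(L_\theta)=\theta$ at both endpoints. Suppose that, for some $y_0\in K$, one has $\rho(L_\theta(y_0),y_0)\ne0$ for all $\theta$. Let $E\subset K$ be finite. Then there is a continuous path $W\colon I\to C(K)$ with the same endpoints as $L$, such that $A(W_\theta)=\theta$ and $W_\theta|_E=L_\theta|_E$ for all $\theta$.
\end{lemma}

\begin{proof}
Choose disjoint closed coordinate cubes $D_0,D_1$ in the interior of $K$ which avoid $E$. Take them so close to $y_0$ that
\[
\Big|\frac{\rho(L_\theta(y),y)}{\rho(L_\theta(y_0),y_0)}-1\Big|<\frac12\qquad(y\in D_0\cup D_1,\ \theta\in I)\,.
\]
Let $b_i\ge0$ be a nonzero continuous function supported in $D_i$. Then $A'(L_\theta)b_i\ne0$.

Put $e(\theta,V):=A(L_\theta+V)-\theta$. If $V$ is supported in $D_1$, then
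\[
e(\theta,V+cb_0)=e(\theta,V)+\big[A(L_\theta+cb_0)-A(L_\theta)\big]\,.
\]
Apply Lemma \ref{lem-rouche} to the bracket. The resulting $\delta_0$ does not depend on $V$. It is therefore enough to find a continuous path $V_\theta$, supported in $D_1$ and zero at the endpoints of $I$, with $|e(\theta,V_\theta)|<\delta_0$.

For each $\theta$, the entire function $c\mapsto e(\theta,cb_1)$ is not constant, so its range is dense. By compactness there are a partition $\theta_0<\dots<\theta_p$ of $I$ and multiples $V_1,\dots,V_p$ of $b_1$, with $V_1=V_p=0$, such that
\[
|e(\theta,V_j)|<\delta_0/2\qquad\text{for }\theta\in[\theta_{j-1},\theta_j]\,.
\]
It remains to join $V:=V_j$ to $V':=V_{j+1}$ while $\theta$ is close to $\theta_j$.

Let $\langle s\rangle:=2\operatorname{dist}(s,\Z)$. For $\delta>0$ and $\lambda\in[0,1]$, let $\chi_\lambda(s)$ be the point of $[0,1]$ nearest to $((1+\delta)\lambda-\langle s\rangle)/\delta$. This function is continuous in $(\lambda,s)$, with $\chi_0=0$ and $\chi_1=1$. It agrees with the indicator of $\{\langle s\rangle\le\lambda\}$ outside a set of length at most $\delta$ in each period.

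Let $y_1$ be the first coordinate on $D_1$ and set
\[
V^\lambda:=V+\chi_\lambda(Ny_1)(V'-V)\,.
\]
These functions are bounded independently of $\lambda,\delta,N$. For every continuous $f$ on $D_1$, the integral of $f$ over $\{\langle Ny_1\rangle\le\lambda\}$ tends to $\lambda\int_{D_1}f$ as $N\to\infty$, uniformly in $\lambda$. Thus
\[
e(\theta_j,V^\lambda)=(1-\lambda)\,e(\theta_j,V)+\lambda\,e(\theta_j,V')+O(\delta)+o(1)\qquad(N\to\infty)\,,
\]
uniformly in $\lambda$. Take $\delta$ small and then $N$ large. Then $|e(\theta,V^\lambda)|<\delta_0$ for all $\lambda$ and all $\theta$ in a small interval around $\theta_j$. We run through the path $V^\lambda$ during that interval.
\end{proof}

\section{Complex normalizing flows for polynomial actions}\label{sec-poly}

In this section $n\ge2$, $S$ is coercive of degree $m$, $Z\ne0$ and $\Omega=Z^{-1}e^{-S}\dd z$. We use the complex polar map
\[
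\Pi\colon\C\times\Sigma\to\C^n\,,\qquad\Pi(w,y):=e^wy\,.
\]
With $\kappa:=|S^{n-1}|/Z$ we have $\Pi^*\Omega=\rho\,\dd w\wedge\omega$ and $\rho=\partial_wR$, where
\[
\rho(w,y):=\kappa\,e^{nw-S(e^wy)}\,,\qquad R(w,y):=\kappa\int_0^{e^w}t^{n-1}e^{-S(ty)}\,\dd t\,.
\]
This is the setting of Section \ref{sec-volume} with $X=\Sigma$ and $K=S^{n-1}$. Note that $\rho$ has no zeros.

Fix $s>0$ such that $\Re S_m>0$ on the closure of $U':=U_{2s}$. Put $U:=U_s$, write $\|\cdot\|_U$ for the supremum over $U$, and let $\varepsilon$ be given by Proposition \ref{prop-moser}. The function
\[
R_\infty(y):=\kappa\int_0^\infty t^{n-1}e^{-S(ty)}\,\dd t
\]
is holomorphic on $U'$ and has mean one. By a {\bf polynomial path} we mean a smooth path in a finite dimensional space of polynomials on $\Sigma$.

\subsection{The graphs near the origin and near infinity}

\begin{lemma}\label{lem-ends}
There are $0<a<b<1$ and a smooth family $W^0_\theta\in\Hol(U')$, defined for $\theta\in(0,a]\cup[b,1)$, with $A(W^0_\theta)=\theta$ and with all slices equal to $1$. Moreover:
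\begin{itemize}
\item[(1)] for $\theta\le a$ one has $\Pi(W^0_\theta(y),y)=\Psi(\theta^{1/n}y)$, where $\Psi$ is holomorphic near $0\in\C^n$;
\item[(2)] as $\tau:=-\log(1-\theta)\to\infty$, one has $e^{W^0_\theta(y)}=\tau^{1/m}S_m(y)^{-1/m}(1+o(1))$ uniformly in $y$, with the principal root.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to solve
\[
R(W^0_\theta(y),y)=\theta\quad(\theta\le a)\,,\qquad R_\infty(y)-R(W^0_\theta(y),y)=1-\theta\quad(\theta\ge b)\,.
\]
Taking means then gives $A(W^0_\theta)=\theta$, and differentiating in $\theta$ shows that the slices equal $1$.

For the first equation, write $R(w,y)=e^{nw}J(e^wy)$ with $J(z):=\kappa\int_0^1t^{n-1}e^{-S(tz)}\dd t$. Since $J(0)\ne0$, the implicit function theorem gives a nonvanishing holomorphic function $h$ near $0\in\C^n$ with $h(x)^nJ(h(x)x)=1$. Set
\[
W^0_\theta(y):=\tfrac1n\log\theta+\log h(\theta^{1/n}y)\,,\qquad\Psi(x):=h(x)x\,.
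\]

For the second equation, write $e^w=\zeta^{1/m}S_m(y)^{-1/m}$ with $\Re\zeta>0$, and substitute $t=v^{1/m}S_m(y)^{-1/m}$. The positive $t$-axis becomes a ray in the half-plane $\Re v>0$. By Cauchy's theorem,
\[
R_\infty(y)-R(w,y)=\int_\zeta^{\zeta+\infty}e^{-v-q(v,y)}\,\dd v\,.
\]
Here $q$ is a linear combination of $1,v^{1/m},\dots,v^{(m-1)/m}$ and $\log v$, whose coefficients are bounded holomorphic functions on $U'$.

Since $\partial_vq=O(|v|^{-1/m})$, the integral equals $e^{-\zeta-q(\zeta,y)}(1+O(|\zeta|^{-1/m}))$. For large $\Re\zeta$ it can therefore be written as $e^{-\zeta-\tilde q(\zeta,y)}$, with $\tilde q=O(|\zeta|^{1-1/m})$ holomorphic. For large $\tau$, Rouch\'e's theorem gives exactly one solution of $\zeta+\tilde q(\zeta,y)=\tau$ in the disc $|\zeta-\tau|<\tau/2$. It is smooth in $(\tau,y)$, holomorphic in $y$, and equal to $\tau+O(\tau^{1-1/m})$. We set $W^0_\theta:=(\log\zeta-\log S_m)/m$.
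\end{proof}

\subsection{Joining the two ends}

Fix numbers $0<a_1<a_2<a_3<a$ and $b<b_3<b_2<b_1<1$.

\begin{lemma}\label{lem-middle}
There is a smooth family $W_\theta\in\Hol(U')$, $\theta\in(0,1)$, with $A(W_\theta)=\theta$ and the following properties:
\begin{itemize}
\item[(1)] $W_\theta=W^0_\theta$ for $\theta\notin[a_1,b_1]$;
\item[(2)] $W$ is a polynomial path on $[a_2,b_2]$;
\item[(3)] its slices satisfy $\|k_\theta-1\|_U<\varepsilon/8$ for $\theta\notin(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-action} on $[a,b]$ to the segment from $W^0_a$ to $W^0_b$. This extends $W^0$ to a continuous path $(0,1)\to C(K)$ with $A(W^0_\theta)=\theta$. Polynomials are dense in $C(K)$, so Remark \ref{rem-corr} gives a transversal polynomial path $\beta$ on $[a_1,b_1]$.

For each $\delta>0$ there is a polynomial path $P$ on $[a_1,b_1]$ with $\|P_\theta-W^0_\theta\|_{C(K)}<\delta$ everywhere and
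\[
\|P_\theta-W^0_\theta\|_U+\|\dot P_\theta-\dot W^0_\theta\|_U<\delta\qquad\text{on }[a_1,a]\cup[b,b_1]\,.
\]
On these two intervals, approximate $\dot W^0$ by means of Proposition \ref{prop-harm}(1) and a partition of unity in $\theta$. Then integrate, starting from a polynomial approximation of one value of $W^0$. Extend the two resulting paths slightly into $(a,b)$. There, join them by a partition of unity with polynomials approximating $W^0_\theta$ in $C(K)$.

Fix a smooth cutoff $\varphi$ supported in $(a_1,b_1)$ and equal to $1$ on $[a_2,b_2]$. The family $(1-\varphi)W^0+\varphi P$ is smooth, because $\varphi=1$ near $[a,b]$. Let $W=(1-\varphi)W^0+\varphi P+c\beta$ be its correction. Then $c=O(\delta)$ is smooth and vanishes where $\varphi$ does. This gives (1) and (2).

On $[a_1,a]\cup[b,b_1]$ we have $A'(W_\theta)\dot W_\theta=1=A'(W^0_\theta)\dot W^0_\theta$. Subtracting the two identities and using transversality gives $\dot c=O(\delta)$. Hence $\|k_\theta-1\|_U=O(\delta)$ there, and (3) follows for small $\delta$.
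\end{proof}

\subsection{Fast oscillations and complex rotations}

For $\theta\in(a,b)$ the slices may be far from $1$. We now modify the graphs so that each slice is close to $1$ near a complex rotation of the real sphere.

\begin{proposition}\label{prop-osc}
There are smooth families $\widetilde W_\theta\in\Hol(U')$ and $g_\theta\in SO(n,\C)$, $\theta\in(0,1)$, with $A(\widetilde W_\theta)=\theta$ and the following properties:
\begin{itemize}
\item[(1)] $\widetilde W_\theta=W_\theta$ and $g_\theta=\mathrm{Id}$ outside a compact subset of $(a_2,b_2)$;
\item[(2)] on $[a_2,b_2]$ the family $\widetilde W_\theta$ extends to a smooth family in $\Hol(\Sigma)$;
\item[(3)] the slices $\tilde k_\theta$ of $\widetilde W$ satisfy $\|\tilde k_\theta\circ g_\theta-1\|_U<\varepsilon$ for all $\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
We work on $[a_2,b_2]$, where $k_\theta$ belongs to $\Hol(\Sigma)$ and has mean one. Approximate $k_\theta-1$ on $U$, within $\varepsilon/8$, by a polynomial path of mean zero. Multiply this path by a cutoff with values in $[0,1]$, supported in $[a_3,b_3]$ and equal to $1$ on $[a,b]$. By Lemma \ref{lem-middle}(3) and Proposition \ref{prop-harm}(2) we obtain
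\[
k_\theta=1+\sum_{j=1}^Jc_j(\theta)f_j+r_\theta\,,\qquad\|r_\theta\|_U<\varepsilon/8\,.
\]
Here $f_j=(\alpha_j\cdot y)^{\ell_j}$, the $c_j$ are smooth and supported in $[a_3,b_3]$, and $f_j,r_\theta$ have mean zero. Let $\xi_j$ be associated with $f_j$ by Proposition \ref{prop-harm}(3).

Choose smooth functions $\chi_0,\dots,\chi_J\ge0$ on $\T$ with integral one and disjoint supports, such that $\chi_0\le2$. For $j\ge1$ choose a smooth $\tilde\chi_j$ equal to $1$ on $\supp\chi_j$, so that $\chi_0,\tilde\chi_1,\dots,\tilde\chi_J$ still have disjoint supports. Finally, choose cutoffs $\varphi_1,\varphi_2$ with values in $[0,1]$ and support in $(a_2,b_2)$, such that $\varphi_1=1$ on $[a_3,b_3]$ and $\varphi_2=1$ on $\supp\varphi_1$. For $H>0$ and $t\in\T$ define
\begin{align*}
k(\theta,t)&:=1+\sum_{j=1}^J\chi_j(t)c_j(\theta)f_j+\big(1+\varphi_2(\theta)(\chi_0(t)-1)\big)r_\theta\,,\\
g(\theta,t)&:=\exp\Big(H\varphi_1(\theta)\sum_{j=1}^J\tilde\chi_j(t)\xi_j\Big)\,.
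\end{align*}
Each $k(\theta,t)$ has mean one, and $\int_\T k(\theta,t)\,\dd t=k_\theta$. We claim that, for large $H$,
\begin{equation}\label{loops}
\|k(\theta,t)\circ g(\theta,t)-1\|_U<\varepsilon/2\qquad\text{for all }\theta,t\,.
\end{equation}

Suppose first that $\varphi_1(\theta)\tilde\chi_j(t)=0$ for every $j\geq1$. Then $g(\theta,t)=\mathrm{Id}$, all products $\chi_j(t)c_j(\theta)$ vanish, and the left side of \eqref{loops} is at most $2\|r_\theta\|_U$. Otherwise there is exactly one $j$ with $\varphi_1(\theta)\tilde\chi_j(t)\ne0$. Then the coefficient of $r_\theta$ vanishes and $k(\theta,t)=1+\chi_j(t)c_j(\theta)f_j$. If $\chi_j(t)c_j(\theta)\ne0$, then $g(\theta,t)=e^{H\xi_j}$, which multiplies $f_j$ by $e^{-\ell_jH}$. This proves the claim. We fix such an $H$.

Since $\rho$ has no zeros, the function
\[
Q(\theta,t):=\int_0^t\frac{k(\theta,t')-k_\theta}{\rho(W_\theta(\cdot),\cdot)}\,\dd t'
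\]
is holomorphic on all of $\Sigma$. It is smooth in $(\theta,t)$, periodic in $t$, and zero for $\theta\notin\supp\varphi_2$. The path $\dot W$ is transversal, because $A'(W_\theta)\dot W_\theta=1$. For large $N$ let
\[
\widetilde W_\theta:=W_\theta+N^{-1}Q(\theta,N\theta)+c(\theta)\dot W_\theta
\]
be the correction along $\dot W$ of the first two terms. Then $c=O(1/N)$, and $c=0$ outside $\supp\varphi_2$. Uniformly in $\theta$ and on compact subsets of $\Sigma$,
\[
\partial_\theta\widetilde W_\theta=\frac{k(\theta,N\theta)}{\rho(W_\theta(\cdot),\cdot)}+\dot c(\theta)\dot W_\theta+O(1/N)\,.
\]
Apply $A'(\widetilde W_\theta)=A'(W_\theta)+O(1/N)$ to this identity. The left side gives $1$. The first term on the right gives $1+O(1/N)$, since $k(\theta,N\theta)$ has mean one. Hence $\dot c=O(1/N)$, and
\[
\tilde k_\theta=k(\theta,N\theta)+O(1/N)
\]
on compact subsets of $\Sigma$. The union of the sets $g(\theta,t)\overline U$ is compact and does not depend on $N$. By \eqref{loops}, property (3) holds with $g_\theta:=g(\theta,N\theta)$ for large $N$. Outside $[a_2,b_2]$ it follows from Lemma \ref{lem-middle}(3).
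\end{proof}

\subsection{Construction of the flow}

The function $\tilde k_\theta\circ g_\theta$ has mean one. This is clear if $g_\theta=\mathrm{Id}$. Otherwise $\tilde k_\theta\omega$ is a closed form on all of $\Sigma$, and $g_\theta$ preserves $\omega$ and is homotopic to the identity. Proposition \ref{prop-moser} therefore yields a smooth family of maps
\[
\eta_\theta:=g_\theta\circ\psi_{\tilde k_\theta\circ g_\theta}\colon S^{n-1}\to\Sigma\,,\qquad\eta_\theta^*(\tilde k_\theta\omega)=\omega\,.
\]
By \eqref{slicing}, the smooth map
\[
\widehat F(\theta,y):=\Pi\big(\widetilde W_\theta(\eta_\theta(y)),\eta_\theta(y)\big)
\]
satisfies $\widehat F^*\Omega=\dd\theta\wedge\omega$ on $(0,1)\times S^{n-1}$. For $\theta\notin[a_1,b_1]$ it equals $\Pi(W^0_\theta(y),y)$.

Let $\Theta(r):=\int_{|x|\le r}\gamma(x)\,\dd x$, and define
\[
F(x):=\widehat F\big(\Theta(|x|),x/|x|\big)\quad(x\neq0)\,,\qquad F(0):=0\,.
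\]
The quotient $\Theta(r)/r^n$ is a positive smooth function of $r^2$. Hence $x\mapsto\Theta(|x|)^{1/n}x/|x|$ is smooth, and $F$ is smooth at the origin by Lemma \ref{lem-ends}(1). In polar coordinates $\dd\Theta\wedge\omega=\gamma\,\dd x$. Thus $F^*\Omega=\gamma\,\dd x$, which is condition (a) of Definition \ref{def-flow}.

To check (b), write $x=ry$ with $y\in S^{n-1}$. We have $-\log(1-\Theta(r))\sim r^2/2$. By Lemma \ref{lem-ends}(2), for large $r$,
\[
F(ry)=\lambda(r,y)\,y\,,\qquad\lambda(r,y)=(r^2/2)^{1/m}S_m(y)^{-1/m}(1+o(1))\,.
\]
So $(1-t)x+tF(x)=\mu y$, where $\mu:=(1-t)r+t\lambda$. The argument of $\mu$ lies between $0$ and $\arg\lambda$. The argument of $\mu^mS_m(y)$ consequently lies between $\arg S_m(y)$ and $o(1)$, hence in a fixed compact subinterval of $(-\pi/2,\pi/2)$. There are thus $c,C>0$ with
\begin{equation}\label{tail}
c\,r^{2/m}\le|\mu|\le Cr\,,\qquad\Re S(\mu y)\ge c\,r^2\,,
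\end{equation}
for large $r$ and all $t,y$. This proves (b).

Finally, let $O$ be a polynomial. The integral in (c) converges absolutely, because $|F(x)|\le C(1+|x|)$. Apply Stokes' theorem to the straight homotopy on the ball of radius $r$. On its boundary $\dd_y\mu\wedge\omega=0$, so
\[
\int_{|x|\le r}F^*(O\Omega)-\int_{|x|\le r}O\Omega=\kappa\int_{S^{n-1}}\Big(\int_0^1O(\mu y)\,\mu^{n-1}e^{-S(\mu y)}(\lambda-r)\,\dd t\Big)\omega\,.
\]
The right side tends to zero by \eqref{tail}, which gives (c). This completes the proof of the first main result.

\begin{theorem}\label{thm-flow}
Let $n\ge2$ and let $S$ be a coercive polynomial on $\C^n$ with $\int_{\R^n}e^{-S}\dd x\ne0$. Then $S$ admits an exact complex normalizing flow in the sense of Definition \ref{def-flow}.
\end{theorem}

By Remark \ref{rem-SK}, the theorem covers real-time lattice $\phi^4$ theory on any finite lattice and at any positive coupling for which $Z\ne0$.

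\section{Perfect contours for compact Lie groups}\label{sec-group}

We now allow $\rho$ to vanish, so the division by $\rho$ in Proposition \ref{prop-osc} is no longer possible. We first solve the problem on the product of a cube and a circle, by induction on the dimension. We then cut the group into such pieces.

\subsection{Weights on cylinders}

For $d\ge0$ put
\[
K_d:=[0,1]^d\times\T\ \subset\ X_d:=\C^d\times\T_\C\,,\qquad\omega_d:=\dd w_1\wedge\dots\wedge\dd w_d\wedge\dd z\,.
\]
The {\bf corners} of $K_d$ are the points $(v,0)$ with $v\in\{0,1\}^d$. By a polynomial on $X_d$ we mean a polynomial in $w_1,\dots,w_d,e^{\pm2\pi iz}$.

\begin{definition}
A {\bf weight} on $X_d$ is a function $\rho\in\Hol(X_d)$ with $\int_{K_d}\rho\,\omega_d=1$. It is {\bf regular} if it vanishes at no corner.

A map $F\colon K_d\to X_d$ is {\bf admissible} if $F(p)=p+f(p)$, where $f\colon K_d\to\C^{d+1}$ is Lipschitz and, for $i\le d$, the component $f_i$ vanishes on the faces $w_i=0$ and $w_i=1$. It is {\bf perfect} for $\rho$ if $F^*(\rho\,\omega_d)\ge0$ almost everywhere.

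A weight $\rho$ is {\bf stably solvable} if the following holds. Whenever $\rho_u$ is a holomorphic family of weights, with $u$ near $0\in\C^q$ and $\rho_0=\rho$, there are admissible maps $F_u$, perfect for $\rho_u$, which are jointly Lipschitz in $(u,p)$ for $u$ in some neighbourhood of $0$.
\end{definition}

Admissible maps can be interpolated linearly, by interpolating the functions $f$.

Let $d\ge1$ and write $X_d=\C\times X_{d-1}$. We use Section \ref{sec-volume} with $K=K_{d-1}$ and $R(w,y)=\int_0^w\rho(w',y)\,\dd w'$. For the constant functions $0$ and $1$ we have $A(0)=0$ and $A(1)=1$.

\begin{definition}
A {\bf sweep} of $\rho$ is a continuous, piecewise analytic path $W$ from $[0,1]$ to a finite dimensional subspace of $\Hol(X_{d-1})$, with
\[
W_0=0\,,\qquad W_1=1\,,\qquad A(W_\theta)=\theta\,.
\]
Here piecewise analytic means that the restriction to each closed interval of some finite partition extends holomorphically to a complex neighbourhood of that interval.
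\end{definition}

The slices of a sweep are weights on $X_{d-1}$. At a partition point we count both one-sided slices.

\begin{lemma}\label{lem-sweep}
Every regular weight on $X_d$, $d\ge1$, has a sweep whose slices are all regular.
\end{lemma}

\begin{proof}
For each corner $y$ of $K_{d-1}$, the entire function $\rho(\cdot,y)$ does not vanish at $0$ or at $1$. Choose a piecewise linear path $l_y\colon[0,1]\to\C$ from $0$ to $1$, with nonzero slopes, which avoids its zeros. Let $L_\theta$ be the function on $X_{d-1}$ which is affine in each cube variable, independent of $z$, and equal to $l_y(\theta)$ at each corner $y$. Then $L_0=0$ and $L_1=1$. Lemma \ref{lem-action} gives a continuous path $W^0$ from $0$ to $1$, equal to $L$ at the corners, with $A(W^0_\theta)=\theta$.

Let $\mathcal P$ be the space of polynomials vanishing at the corners. It is dense among the continuous functions vanishing there. Since $\rho(W^0_\theta(y),y)\ne0$ near the corners, $A'(W^0_\theta)$ does not vanish identically on $\mathcal P$. Choose a piecewise linear transversal path $\beta$ in $\mathcal P$. Approximate $W^0-L$ uniformly by a piecewise linear path $V$ in $\mathcal P$ with $V_0=V_1=0$.

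The correction of $L+V$ along $\beta$ is a sweep, by Remark \ref{rem-corr}. It agrees with $L$ at the corners. At a corner $y$ its slices thus take the value $\rho(l_y(\theta),y)\,\dot l_y(\theta)\ne0$.
\end{proof}

\begin{lemma}\label{lem-stack}
If a weight on $X_d$, $d\geq1$, has a sweep whose slices are all stably solvable, then it is stably solvable.
\end{lemma}

\begin{proof}
Let $W$ be the sweep and $\rho_u$ a holomorphic family through the given weight, with functionals $A_u$. Since $A'(W_\theta)\dot W_\theta=1$, there is a piecewise linear transversal path $\beta$ of polynomials. By Lemma \ref{lem-rouche}, for small $u$ we can solve
\[
A_u(W_{\theta,u})=\theta\,,\qquad W_{\theta,u}:=W_\theta+c(\theta,u)\beta_\theta\,.
\]
Uniqueness gives $c(\theta,0)=c(0,u)=c(1,u)=0$. For each closed interval $I$ of a suitable partition, $W_{\theta,u}$ extends holomorphically to a neighbourhood of $I\times\{0\}$. There its slices $k_{\theta,u}$, formed with $\rho_u$, are a holomorphic family of weights.

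By the hypothesis and compactness, we can refine the partition to intervals $I_j=[\theta_{j-1},\theta_j]$, $1\le j\le p$, with the following property. For $\theta\in I_j$ and small $u$ there are admissible maps $\eta^j_{\theta,u}$, perfect for $k_{\theta,u}$, which are Lipschitz in all variables.

Divide $[0,1]$ into $2p-1$ consecutive intervals, with variable $t$. On the interval numbered $2j-1$, let $\theta(t)$ run affinely and increasingly through $I_j$, and put $\eta_{t,u}:=\eta^j_{\theta(t),u}$. On the interval numbered $2j$, let $\theta(t):=\theta_j$, and let $\eta_{t,u}$ interpolate linearly between $\eta^j_{\theta_j,u}$ and $\eta^{j+1}_{\theta_j,u}$. The map
\[
F_u(t,y):=\big(W_{\theta(t),u}(\eta_{t,u}(y)),\ \eta_{t,u}(y)\big)
\]
is admissible and jointly Lipschitz. By \eqref{slicing},
\[
F_u^*(\rho_u\omega_d)=\theta'(t)\,\dd t\wedge\eta_{t,u}^*(k_{\theta(t),u}\,\omega_{d-1})\,.
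\]
This form is nonnegative on the odd intervals and zero on the even ones.
\end{proof}

\subsection{The two-dimensional case}

The induction cannot start at $d=0$, where perfect contours may fail to exist. We start it at $d=1$ by choosing a sweep with special slices.

A {\bf trajectory} of a $1$-periodic holomorphic function $k$ is a smooth curve $\nu\colon\R\to\C$ with $\nu(x+1)=\nu(x)+1$ and $k(\nu)\nu'=1$. A weight on $X_0=\T_\C$ is {\bf tame} if it has a trajectory.

\begin{lemma}\label{lem-tame}
Let $B$ be a closed horizontal strip of finite width. Let $k_0$ be $1$-periodic and holomorphic near $B$, with a trajectory in the interior of $B$. Then every weight sufficiently close to $k_0$, uniformly on $B$, has a trajectory in the interior of $B$. Tame weights form an open subset of the set of weights, and they are stably solvable.
\end{lemma}

\begin{proof}
Let $\nu$ be the given trajectory and $k$ a weight close to $k_0$. Let $P_0,P$ be the primitives of $k_0,k$ which vanish at $\nu(0)$. Both increase by $1$ under $z\mapsto z+1$, so $P-P_0$ is periodic and uniformly small on $B$. Also $P_0(\nu(x))=x$ and $P_0'(\nu(x))\ne0$.

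By Lemma \ref{lem-rouche}, the equation $P(\nu(x)+c)=x$ has a unique small solution $c(x)$, which is smooth and periodic. Then $\nu+c$ is a trajectory of $k$, and it depends smoothly on the parameters of a holomorphic family. A trajectory defines a perfect admissible map on $K_0$, so the last assertion follows.
\end{proof}

The next result replaces the explicit decomposition used in Proposition \ref{prop-osc}.

\begin{proposition}\label{prop-hull}
Let $\varrho\in\Hol(\T_\C)$ be not identically zero, and put
\[
\mathcal H:=\Big\{V\in\Hol(\T_\C):\int_\T\varrho V\,\dd z=1\Big\}\,,\qquad\mathcal C:=\{V\in\mathcal H:\varrho V\text{ is tame}\}\,.
\]
Then every element of $\mathcal H$ is a finite convex combination of elements of $\mathcal C$.
\end{proposition}

\begin{proof}
Call $h\in\R$ good if $\varrho$ has no zero on the line $\Im z=h$. All but countably many $h$ are good. For good $h$, let $B_h$ be a closed strip centred on that line, of half-width at most $1$, which contains no zero of $\varrho$.

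Let $p$ be a positive trigonometric polynomial on $\T$ with integral one. The line $\Im z=h$, suitably parametrized, is a trajectory of $p(z-ih)$. The Fourier series of $p(z-ih)/\varrho(z)$ converges uniformly on $B_h$. After multiplication by constants tending to $1$, its partial sums $V_N$ belong to $\mathcal H$. By Lemma \ref{lem-tame}, for large $N$ the weight $\varrho V_N$ has a trajectory in the interior of $B_h$. Thus $\mathcal C$ is nonempty. It is open in $\mathcal H$, and so is its convex hull.

Suppose that $V_*\in\mathcal H$ is not in the convex hull. By the Hahn--Banach theorem there is a continuous complex linear functional $\Lambda$ on $\Hol(\T_\C)$ with
\begin{equation}\label{separation}
\Re\Lambda(V)>\Re\Lambda(V_*)\qquad\text{for all }V\in\mathcal C\,.
\end{equation}

Fix a good $h$ and one of the above $V_N\in\mathcal C$. By Lemma \ref{lem-tame}, $V_N+V\in\mathcal C$ whenever $\int_\T\varrho V\,\dd z=0$ and $\sup_{B_h}|V|$ is small. This condition is invariant under multiplication of $V$ by phases. So \eqref{separation} shows that $\Lambda$ is bounded for the norm $\sup_{B_h}|\cdot|$ on the kernel of $V\mapsto\int_\T\varrho V\,\dd z$. The latter functional is bounded for the same norm, by Cauchy's theorem. Hence
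\[
|\Lambda(V)|\le C_h\sup_{B_h}|V|\qquad\text{for all }V\in\Hol(\T_\C)\,.
\]
For $e_j(z):=e^{2\pi ijz}$ this gives $|\Lambda(e_j)|\le C_he^{-2\pi jh+2\pi|j|}$. There are arbitrarily large good $h$ of both signs. Therefore $\phi:=\sum_j\Lambda(e_j)e_{-j}$ is entire, and $\Lambda(V)=\int_\T\phi V\,\dd z$.

Now insert $V_N$ in \eqref{separation}, move the integral to the line $\Im z=h$, and let $N\to\infty$. We obtain
\[
\int_0^1\Re\frac{\phi(x+ih)}{\varrho(x+ih)}\;p(x)\,\dd x\ge\Re\Lambda(V_*)\,.
\]
Since $p$ is arbitrary, $\Re(\phi/\varrho)\ge\Re\Lambda(V_*)$ on all good lines. By continuity this holds wherever $\varrho\ne0$. A nonconstant meromorphic function on $\C$ has dense range, so $\phi/\varrho$ is constant. Then $\Lambda$ is constant on $\mathcal H$, which contradicts \eqref{separation}.
\end{proof}

\begin{lemma}\label{lem-zigzag}
If a weight on $X_1$ has a sweep, then it has a sweep whose slices are all tame.
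\end{lemma}

\begin{proof}
Let $W$ be a sweep, $I$ a closed interval on which it is analytic, and $\theta_*\in I$. Put $\varrho(z):=\rho(W_{\theta_*}(z),z)$. Then $\int_\T\varrho\,\dot W_{\theta_*}\dd z=1$. By Proposition \ref{prop-hull},
\[
\dot W_{\theta_*}=\sum_{j=1}^J\lambda_jV_j\,,\qquad\lambda_j>0\,,\quad\sum_j\lambda_j=1\,,
\]
where each $\varrho V_j$ is a tame weight. In particular $A'(W_{\theta_*})V_j=1$.

For $a<b$ in $I$ put $e:=(W_b-W_a)/(b-a)-\dot W_{\theta_*}$. Divide $[a,b]$ into consecutive intervals of lengths $\lambda_j(b-a)$. Let $P$ be the path which starts at $W_a$ and has velocity $V_j+e$ on the $j$-th interval. It ends at $W_b$. As $a,b\to\theta_*$, we have $e\to0$ and $P_\theta\to W_{\theta_*}$ uniformly, inside a fixed finite dimensional space.

For $a,b$ close to $\theta_*$, Lemma \ref{lem-rouche} gives a continuous, piecewise analytic function $c$ with
\[
A(\widetilde W_\theta)=\theta\,,\qquad\widetilde W_\theta:=P_\theta+c(\theta)V_1\,.
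\]
We have $c(a)=c(b)=0$, and $c\to0$ uniformly as $a,b\to\theta_*$. On the $j$-th interval,
\[
\dot c=\frac{1-A'(\widetilde W_\theta)(V_j+e)}{A'(\widetilde W_\theta)V_1}\longrightarrow0\,.
\]
The slices of $\widetilde W$ on that interval are therefore weights which tend to $\varrho V_j$ in $\Hol(\T_\C)$, uniformly in $\theta$. By Lemma \ref{lem-tame} they are eventually tame.

So each $\theta_*$ has a neighbourhood in $I$ on any subinterval of which $W$ can be replaced by a path with tame slices and the same endpoints. By the Lebesgue number lemma, $I$ is a union of finitely many consecutive such subintervals.
\end{proof}

\begin{theorem}\label{thm-cyl}
Let $d\ge1$ and let $\rho$ be a regular weight on $X_d$. For every admissible map $F^0$ there is a perfect admissible map which agrees with $F^0$ on $\partial K_d$.
\end{theorem}

\begin{proof}
For $d=1$, the weight is stably solvable by Lemmas \ref{lem-sweep}, \ref{lem-zigzag}, \ref{lem-tame} and \ref{lem-stack}. For $d\ge2$ the same follows by induction from Lemmas \ref{lem-sweep} and \ref{lem-stack}. In particular there is a perfect admissible map $F^1$.

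Rescale the cube variables so that $F^1$ is defined on $[\frac14,\frac34]^d\times\T$. The remaining collar consists of radial segments, one for each $p\in\partial K_d$. Along each segment interpolate linearly from $F^1(p)$ to $F^0(p)$. The part of the collar over a face $w_i=0$ or $w_i=1$ is mapped into the complex hypersurface with the same equation. The pull-back of $\omega_d$ vanishes there.
\end{proof}

\subsection{From cylinders to groups}

Let $G$ be a compact connected Lie group of dimension $n\ge2$, and let $\Omega=Z^{-1}\rho\,\dd g$ as in Section \ref{sec-graphs}. Put $d:=n-1$.

Suppose first that $G=\T^n$. After a real translation we may assume $\rho(0)\ne0$. Then $\rho/Z$ lifts to a regular weight on $X_d$. Apply Theorem \ref{thm-cyl} with $F^0$ the inclusion. The resulting map descends to a perfect contour for $\T^n$. This settles all tori, and in particular the case $n=2$. From now on let $d\ge2$.

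Choose a closed circle subgroup $\T\subset G$, with complexification $\T_\C\subset G_\C$, and write $g\cdot z$ for its action by right translations. The quotient $Y:=G_\C/\T_\C$ is a complex homogeneous space of dimension $d$. The quotient $N:=G/\T$ is a closed connected orientable $d$-manifold, with a natural map $\iota\colon N\to Y$.

Integration over the circle defines a holomorphic $d$-form $\Omega_Y$ on $Y$. Namely, let $\hat f$ be a holomorphic map from an open subset of $\C^d$ to $G_\C$, let $f$ be its projection to $Y$, and put $\Phi(w,z):=\hat f(w)\cdot z$. Then
\begin{equation}\label{fibre}
\Phi^*\Omega=\tilde\rho\,\omega_d\qquad\Longrightarrow\qquad f^*\Omega_Y=\Big(\int_\T\tilde\rho(w,z)\,\dd z\Big)\dd w_1\wedge\dots\wedge\dd w_d\,.
\end{equation}
By Cauchy's theorem the right side does not depend on the lift $\hat f$, so local sections define $\Omega_Y$. We orient $N$ so that $\int_N\iota^*\Omega_Y=\int_G\Omega=1$.

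Take a smooth triangulation of $N$, with vertex set $\mathcal V$ and barycentric coordinates $\lambda_v$. The functions $\lambda_v/\max_{v'}\lambda_{v'}$ give a bi-Lipschitz identification of $N$ with a union of faces of $[0,1]^{\mathcal V}$. We call these faces the {\bf cubes} of $N$. A cube $Q$ of dimension $j$ spans a complex affine space $Q_\C\cong\C^j$.

A continuous map $f\colon N\to Y$ is {\bf piecewise entire} if its restriction to each cube $Q$ extends to a holomorphic map $f_Q\colon Q_\C\to Y$. It is {\bf nondegenerate} if, for each $d$-cube $Q$, the form $f_Q^*\Omega_Y$ vanishes at no vertex of $Q$. The {\bf mass} of a $d$-cube is $\mu(Q):=\int_Qf^*\Omega_Y$. If $f$ is homotopic to $\iota$, the masses add up to $1$.

\begin{proposition}\label{prop-cubes}
The map $\iota$ is homotopic to a nondegenerate piecewise entire map for which all masses are positive real numbers.
\end{proposition}

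\begin{proof}
\emph{Step 1: filling a cube.} Let $Q=[0,1]^j$, $j\ge2$, and let $f\colon Q\to Y$ be continuous and piecewise entire on $\partial Q$. We claim that $f$ is homotopic, relative to $\partial Q$, to the restriction of a holomorphic map on $\C^j$.

Let $H$ be the union of the hyperplanes $w_i=0$ and $w_i=1$. The extensions from the facets agree on the intersections of these hyperplanes, by the identity principle. Since the hyperplanes cross normally, the extensions define a holomorphic map on $H$. Indeed, in a chart of $Y$ a local holomorphic extension to $\C^j$ is given by inclusion--exclusion.

The closed polyhedron $H\cup Q$ deforms onto $Q$, by retracting $\C$ linearly onto $[0,1]$ in each coordinate. It is thus contractible, and hence a retract of $\C^j$. So the map on $H\cup Q$ extends continuously to $\C^j$, and Proposition \ref{prop-oka} proves the claim.

\emph{Step 2: a nondegenerate map.} Since $Y$ is connected and $\Omega_Y\not\equiv0$, we can move the image of each vertex of the cubical complex to a point where $\Omega_Y\ne0$. At that point choose one tangent vector for each edge at the vertex, so that any $d$ of them are linearly independent over $\C$.

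A path in $Y$ starting at $y_0$ is homotopic, with fixed endpoints, to a curve
\[
t\mapsto e^{t\zeta_1}\cdots e^{t\zeta_r}y_0\,,\qquad\zeta_i\in\operatorname{Lie}(G_\C)\,,
\]
because it lifts to $G_\C$ and the universal cover of $G_\C$ is generated by exponentials. Multiplying on the left by $\exp(t(1-t)^2\zeta'+t^2(1-t)\zeta'')$, we can prescribe the derivatives at both ends. We may therefore make the map entire on each edge, with the chosen vectors as outgoing derivatives.

Step 1 and the homotopy extension property now make the map piecewise entire on the successive skeleta. At a vertex of a $d$-cube $Q$, the partial derivatives of $f_Q$ are, up to sign, $d$ of the chosen vectors. So $f$ is nondegenerate.

\emph{Step 3: transferring mass.} Let $Q,Q'$ be $d$-cubes with a common facet. Use positively oriented coordinates $(w,y)\in[0,1]\times[0,1]^{d-1}$ on $Q$ in which that facet is $w=0$. Write $f_Q^*\Omega_Y=\varrho\,\dd w\wedge\dd y$. By nondegeneracy $\varrho(0,\cdot)\not\equiv0$. There is thus a polynomial $b(y)$, divisible by $\prod_iy_i^2(1-y_i)^2$, with
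\[
\int_{[0,1]^{d-1}}\varrho(0,y)\,b(y)\,\dd y\ne0\,.
\]
For $c\in\C$, replace $f_Q(w,y)$ by $f_Q\big(w+c(1-w)b(y),y\big)$. This changes neither the other facets of $Q$ nor the first derivatives at its vertices. The new mass of $Q$ is
\[
\mu(Q)-\int_{[0,1]^{d-1}}\int_0^{cb(y)}\varrho(w,y)\,\dd w\,\dd y\,.
\]
This is a nonconstant entire function of $c$. By Picard's theorem it omits at most one value.

Scaling $c$ from $0$ to its final value gives a homotopy on $Q$. Extend it over $Q'$, keeping the other facets of $Q'$ fixed, and apply Step 1 to $Q'$. The resulting map on $N$ is piecewise entire, homotopic to $f$, and unchanged on all other $d$-cubes. It is still nondegenerate, because the derivatives along the edges at the vertices are unchanged.

Using a spanning tree of the adjacency graph, number the $d$-cubes $Q_1,\dots,Q_p$ so that each $Q_j$ with $j<p$ shares a facet with a later cube. Apply Step 3 successively to $Q_1,\dots,Q_{p-1}$, each time with a later cube as $Q'$, and give each of them a mass in $(0,1/p)$. The masses add up to $1$, so the last one is positive as well.
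\end{proof}

Let $f$ be the map given by Proposition \ref{prop-cubes}. By the covering homotopy property, the inclusion of $G$ is homotopic to a $\T$-equivariant map $F^0\colon G\to G_\C$ which covers $f$. Since $\T_\C\cong\C^*$ and $f$ is Lipschitz, such maps are the nowhere vanishing sections of a complex line bundle over $N$ with Lipschitz transition functions. Approximating by means of a partition of unity, we may assume that $F^0$ is Lipschitz.

Let $Q$ be a $d$-cube with positively oriented coordinates. Holomorphic line bundles on $\C^d$ are trivial, so $f_Q$ has a holomorphic lift $\hat f_Q\colon\C^d\to G_\C$. Put $\Phi_Q(w,z):=\hat f_Q(w)\cdot z$. By \eqref{fibre},
\[
\Phi_Q^*\Omega=\mu(Q)\,\rho_Q\,\omega_d
\]
for a weight $\rho_Q$ on $X_d$. By nondegeneracy, $\rho_Q(v,\cdot)\not\equiv0$ for each vertex $v$. After a real translation of $z$ we may therefore assume that $\rho_Q$ is regular.

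An equivariant Lipschitz trivialization identifies the part of $G$ over $Q$ with $K_d$, preserving orientation. In this identification $F^0=\Phi_Q\circ F^0_Q$, where
\[
F^0_Q(w,x)=(w,x+h(w))
\]
for a Lipschitz function $h\colon Q\to\C$. The map $F^0_Q$ is admissible. Theorem \ref{thm-cyl} gives an admissible map $F_Q$, perfect for $\rho_Q$, with the same boundary values. It is linearly homotopic to $F^0_Q$ relative to the boundary.

The maps $\Phi_Q\circ F_Q$ thus fit together to a Lipschitz map $F\colon G\to G_\C$ homotopic to $F^0$. Since $\mu(Q)>0$, we have $F^*\Omega\ge0$ over each cube. This proves the second main result.

\begin{theorem}\label{thm-group}
Let $G$ be a compact connected Lie group with $\dim G\ge2$. Let $\rho\in\Hol(G_\C)$ satisfy $Z=\int_G\rho\,\dd g\ne0$. Then there is a Lipschitz map $F\colon G\to G_\C$, homotopic to the inclusion, such that $\mathbb P:=Z^{-1}F^*(\rho\,\dd g)$ is a probability measure on $G$. For every $O\in\Hol(G_\C)$,
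\[
\frac1Z\int_GO\rho\,\dd g=\int_G(O\circ F)\,\dd\mathbb P\,.
\]
\end{theorem}

If one insists on smooth immersed contours, the supremum of the average phase is still one.

\begin{corollary}\label{cor-smooth}
Under the same assumptions, for every $\delta>0$ there is a smooth immersion $G\to G_\C$, homotopic to the inclusion, with average phase greater than $1-\delta$.
\end{corollary}

\begin{proof}
Smooth $F$ as in Section \ref{sec-tools}. By dominated convergence the average phases of the smooth maps tend to $1$. The real dimension of $G_\C$ is $2\dim G$, so immersions are dense in the $C^1$ topology by Whitney's theorem \cite[Ch.~2]{Hir}.
\end{proof}

\begin{remark}
The assumption $\dim G\ge2$ cannot be dropped. A known counterexample is $\rho(z)=\epsilon+\cos z$ on $\R/2\pi\Z$, with small $\epsilon>0$; see \cite[Sec.~IV~B]{LY1}. The primitive $\epsilon z+\sin z$ has real part $\epsilon x+\sin x\cosh y$. Every contour meets the lines $x=-\pi/2,\pi/2,3\pi/2$ in this order within one period. Hence $\int|\rho\,\dd z|\ge4$ and $\sigma\le\pi\epsilon/2$.
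\end{remark}

\begin{remark}
When $\rho$ has zeros, one cannot in general require $F^*\Omega>0$ everywhere. On $SU(2)$ take $\rho(g)=g_{11}g_{22}$, so that $Z=1/2$. The set $\{g_{11}\ne0\}\subset SL(2,\C)$ is isomorphic to $\C^*\times\C^2$ and has trivial third homology. Every contour must therefore meet the zero set of $\rho$.
\end{remark}

\begin{remark}\label{rem-nogo}
Two-dimensional $U(1)$ lattice gauge theory at complex coupling is given by a holomorphic weight on a torus. With at least two integration variables and $Z\neq0$, it has a perfect contour by Theorem \ref{thm-group}. The exponential upper bound stated in \cite{LY2} thus cannot hold for all contours. By Corollary \ref{cor-smooth} it cannot hold for all smooth immersed contours either.

The bounds of \cite{LY2} rest on closed forms $\alpha$ with $|\alpha|\le|\Omega|$ on every real $n$-plane. For such a form and a perfect $F$,
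\[
\Big|\int_G\alpha\Big|=\Big|\int_GF^*\alpha\Big|\le\int_G|F^*\Omega|=1\,,
\]
so for $n\ge2$ they can only yield $\sigma\le1$. Note that domination is not preserved by wedge products. One has $|\dd\bar z|=|\dd z|$ on $\C$, but on the complex line $z_1=z_2$ the form $\dd z_1\wedge\dd z_2$ vanishes while $\dd\bar z_1\wedge\dd z_2$ does not. Bounds in one variable, and the bounds they imply for product contours, are not affected by our results. The contour of Section \ref{sec-model} shows explicitly what product contours miss.
\end{remark}

\section{Conclusions}

In two or more variables, and for the weights considered here, a vanishing partition function is the only obstruction to removing the sign problem by a contour deformation. For coercive polynomial actions the deformation can be chosen to be a smooth exact normalizing flow. On compact Lie groups a perfect Lipschitz contour exists for every holomorphic weight, including weights with a fermion determinant.

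The constructions are not quantitative. They control neither the distance of the contour from the real configuration space nor the frequency of its oscillations, and hence give no bound on the variance of observables. In particular they do not conflict with the complexity result of \cite{TW}. They do show that a no-go theorem for these weights must restrict the class of contours. It remains open how the size and complexity of a nearly perfect contour must grow with the lattice volume.

\appendix
\section{Proofs of two auxiliary results}\label{app}

\noindent{\bf Proof of Lemma \ref{lem-rouche}}.
By Cauchy's estimates and compactness, there are $r,C>0$ such that the disc $|c|\le r$ lies in the interior of $D$ and $|a(\theta,c)|\ge|c|/C$ on it for all $\theta$. Put $\delta_0:=r/C$. By Rouch\'e's theorem, $\tilde a$ has exactly one zero $c$ in $|c|<r$, counted with multiplicity, and none on $|c|=r$. This zero satisfies $|c|/C\le|a(\theta,c)|\le\delta$. The dependence on parameters follows from
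\[
c=\frac1{2\pi i}\oint_{|\zeta|=r}\zeta\,\frac{\tilde a'(\zeta)}{\tilde a(\zeta)}\,\dd\zeta\,.
\]
\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{prop-moser}}.
Put $f:=k-1$. The holomorphic function $y\mapsto\int_{SO(n)}f(gy)\,\dd g$ vanishes on $S^{n-1}$, hence on the connected set $U$. Choose a bounded Borel map $\xi\colon SO(n)\to\mathfrak{so}(n)$ with $e^{\xi(g)}=g$, and define a holomorphic vector field on $U$ by
\[
\Xi(y):=-\int_{SO(n)}\int_0^1f(e^{t\xi(g)}y)\;\xi(g)y\;\dd t\,\dd g\,.
\]
The field $y\mapsto\xi y$ preserves $\omega$. The divergence of $f(e^{t\xi}y)\,\xi y$ with respect to $\omega$ is therefore $\partial_tf(e^{t\xi}y)$. It follows that
\[
\dd(\iota_\Xi\omega)=-\Big(\int_{SO(n)}\big(f(gy)-f(y)\big)\,\dd g\Big)\omega=f\omega\,.
\]
Moreover $\sup_U|\Xi|\le C\sup_U|f|$.

If $\varepsilon$ is small, the flow $\psi^t$ of the field $-\Xi/(1+tf)$, started on $S^{n-1}$, exists for $0\le t\le1$ and stays in $U_{s/2}$. By Cartan's formula,
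\[
\frac{\dd}{\dd t}(\psi^t)^*\big((1+tf)\omega\big)=(\psi^t)^*\big(f\omega-\dd(\iota_\Xi\omega)\big)=0\,.
\]
We take $\psi_k:=\psi^1$. If $k=1$, the field vanishes and $\psi_k$ is the inclusion. Smooth dependence on $\theta$ follows from the formula for $\Xi$ and the smooth dependence of solutions of ordinary differential equations on parameters. \hfill$\Box$

\end{document}
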